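# Every congruential modal logic has a proper two-type display calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Greco, Palmigiano and Tzimoulis gave proper two-type display calculi for monotonic modal logic, the conditional logic CK, and extensions by axioms whose translations are analytic inductive. We remove the restriction on the axioms. For each finite modal signature we give one base calculus and one translation such that *every* axiom is captured by a single one-premise structural rule. The resulting calculi are sound, complete and conservative, and have cut elimination and the subformula property. A logic has a finite calculus of this kind exactly when it is recursively enumerable. The original translations also work for all axioms once the variables are guarded, and the guard cannot be removed in general.

## 1. Introduction

### Known results

A display calculus [3] is *proper* if it satisfies Belnap's conditions in Wansing's form [4], where rules are closed under substitution of arbitrary structures. Proper calculi, including multi-type ones, have cut elimination and the subformula property [5].

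Chen, Greco, Palmigiano and Tzimoulis [1] translate monotonic modal logic **M** and the conditional logic **CK** into normal modal logics with two types. They give proper display calculi for **M** with the axioms N, P, C, T, D, and for **CK** with ID, CS, CEM. Their method, also in the extended version [2], requires the translated axiom to be *analytic inductive*. It therefore gives no calculi for four axioms on their own list:

$$4:\ \nabla\nabla p\to\nabla p,\qquad 4':\ \nabla p\to\nabla\nabla p,$$
$$5:\ \neg\nabla\neg p\to\nabla\neg\nabla\neg p,\qquad \mathrm B:\ p\to\nabla\neg\nabla\neg p .$$

The restriction comes from the characterizations of the axioms that are equivalent to proper structural rules [6, 7, 8]. The widest extension I know is that of De Domenico, Greco and Palmigiano [9]. They capture all *inductive* axioms by generalizing proper calculi to calculi with higher-level rules. Inductive axioms are canonical and elementary, so Löb's axiom and McKinsey's axiom remain outside this class.

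Particular logics have calculi of other kinds. Examples are sequent calculi for monotonic logics with iterative axioms [10, 11], and display calculi for provability logics with a modified introduction rule [12].

### New results

Let $\Sigma$ be a finite set of connectives of any arities, added to $\top,\neg,\wedge$. A *Hilbert rule* has the form $\theta_1,\dots,\theta_m/\chi$, and an axiom is the case $m=0$. For a set $H$ of Hilbert rules, let $L(H)$ be the least set of formulas that contains all instances of tautologies and is closed under:

- modus ponens;
- replacement of provable equivalents;
- all substitution instances of the rules in $H$.

These are the *congruential* logics. They include all axiomatic extensions of **M** and of **CK**, and all normal modal logics.

As in [1], the target language has a type $\mathsf S$ of worlds and a type $\mathsf N$ of neighbourhoods, which we read as names of sets of worlds. It has normal operators $[\ni],\langle\not\ni\rangle:\mathsf S\to\mathsf N$. For each $n$-ary $f\in\Sigma$ it has two diamonds $\nu_f^1,\nu_f^0:\mathsf N^n\to\mathsf S$. For $f=\nabla$ these are $\langle\nu\rangle$ and $\langle\nu^c\rangle=\neg[\nu^c]\neg$ in the notation of [1].

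Define a lower translation $\varphi^-$ and an upper translation $\varphi^+$ by

$$p^\pm=p,\qquad \top^\pm=\top,\qquad(\varphi\wedge\psi)^\pm=\varphi^\pm\wedge\psi^\pm,\qquad(\neg\varphi)^\pm=\neg\varphi^\mp,$$
$$f(\bar\varphi)^-=\nu^1_f(\mathrm{nm}\,\varphi_1,\dots,\mathrm{nm}\,\varphi_n),\qquad f(\bar\varphi)^+=\neg\nu^0_f(\mathrm{nm}\,\varphi_1,\dots,\mathrm{nm}\,\varphi_n),$$

where $\mathrm{nm}\,\varphi=[\ni]\varphi^-\wedge\neg\langle\not\ni\rangle\varphi^+$. The translation does not depend on the logic, and it produces linearly many distinct subformulas.

**Theorem 1.** For each $\Sigma$ there is a proper display calculus $\mathrm D_\Sigma$ with finitely many rule schemes. For each Hilbert rule $\rho$ with $m$ premises there is an explicit structural rule $r_\rho$ with $m+1$ premises and size linear in $\rho$. For every set $H$, the calculus $\mathrm D_\Sigma+\{r_\rho:\rho\in H\}$ is proper, and the following are equivalent:

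1. $\varphi\to\psi\in L(H)$;
2. $\varphi^-\vdash\psi^+$ is derivable;
3. $\varphi^-\vdash\psi^+$ has a cut-free derivation in which every formula is a subformula of $\varphi^-$ or $\psi^+$.

This covers all combinations of the axioms listed in [1], the axioms of Löb and McKinsey, and even logics that are incomplete for neighbourhood frames [13].

**Theorem 2.** A congruential logic $L$ is recursively enumerable if and only if some proper display calculus with finitely many connectives and rule schemes derives $\varphi^-\vdash\psi^+$ exactly when $\varphi\to\psi\in L$.

The remaining results concern the translations of [1]. For monotonic logics, $\tau_1$ and $\tau_2$ have the same atomic and Boolean clauses as $(\cdot)^-$ and $(\cdot)^+$, and

$$\tau_1(\nabla\varphi)=\langle\nu\rangle[\ni]\tau_1\varphi,\qquad \tau_2(\nabla\varphi)=[\nu^c]\langle\not\ni\rangle\tau_2\varphi .$$

For conditional logics, $(\cdot)^\tau$ fixes atoms and commutes with the Boolean connectives, and

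$$(\varphi>\psi)^\tau=([\ni]\varphi^\tau\wedge\neg\langle\not\ni\rangle\varphi^\tau)\rhd\psi^\tau.$$

**Theorem 3.** Let $L$ be any axiomatic extension of **M** (respectively **CK**). There is a proper display calculus, consisting of a fixed finite base and one rule per axiom, such that $\varphi\to\psi\in L$ if and only if it derives

$$G\,;\tau_1\varphi\vdash\tau_2\psi\qquad(\text{respectively } G\,;\varphi^\tau\vdash\psi^\tau).$$

The *guard* $G$ is a structure that depends only on the variables of $\varphi$ and $\psi$.

**Theorem 4.** The guard cannot be dropped. For the Gödel–Löb logic **GL**, no first-order axiomatizable class of frames, with any auxiliary relations, validates $\tau_1\varphi\vdash\tau_2\psi$ exactly when $\varphi\to\psi\in\mathbf{GL}$. Hence no set of inductive multi-type axioms captures **GL** through $\tau_1,\tau_2$.

**Theorem 5.** Each of **M**+4, **M**+4′, **M**+5 and **M**+B has a finite proper display calculus for the unguarded translation $\tau_1\varphi\vdash\tau_2\psi$, in the structural language of [1].

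### Credit and scope

The calculus $\mathrm D_\Sigma$ has auxiliary structural connectives, depending only on $\Sigma$, that build names from names. The rule $r_\rho$ uses them and is not claimed to be equivalent to the translation of $\rho$, so there is no conflict with [6, 7, 8]. The subformula property does not bound the size of structures, and no decision procedure follows. None could, since some finitely axiomatized modal logics are undecidable [14].

Simulating non-normal operators by normal ones goes back to [15, 16]. Our translation combines the two polarities of $\tau_1,\tau_2$ with the exact naming of sets in $(\cdot)^\tau$, both from [1]. The intended models are general frames [17], viewed as two-sorted structures. Adding symbols in order to reach a good rule format is also the idea of [18], for first-order theories.

Completeness does not follow from deriving the translated axioms. The sequent $\theta^+\vdash\theta^-$ is generally underivable, so modus ponens is not an instance of cut. We argue semantically instead, and the main steps are Lemmas 8 and 9.

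## 2. Display calculi for primitive inequalities

This section is standard (compare [6, 8]).

Fix a finite set of relation symbols whose coordinates have type $\mathsf S$ or $\mathsf N$. A *frame* consists of a set $X$ of worlds, a set $Y$ of names, and an interpretation of the symbols. Empty domains are allowed. Each relation $R$ with coordinates $0,\dots,n$ and each coordinate $j$ give a *diamond*

$$R_j\big((U_i)_{i\ne j}\big)=\{z_j: R(z_0,\dots,z_n)\text{ for some }z_i\in U_i\ (i\neq j)\}.$$

Formulas $A$ are built from atoms of type $\mathsf S$, the diamonds, and $\top,\neg,\wedge$ in each type. Under a valuation they denote subsets of $X$ or $Y$. Boxes, $\bot$ and $\vee$ are abbreviations. Taking boxes as primitive with the dual rules, as in [1], would change nothing below.

Antecedent and succedent structures are

$$P::=A\mid \mathbf I\mid P;P\mid *Q\mid \hat R_j(P,\dots,P),\qquad Q::=A\mid\mathbf I\mid Q;Q\mid *P .$$

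The two sides of a sequent $P\vdash Q$ have the same type. We read $*$ as $\neg$ and $\hat R_j$ as $R_j$. We read $\mathbf I$ and ";" as $\top$ and $\wedge$ in antecedent structures, and as $\bot$ and $\vee$ in succedent structures. A sequent is valid in a frame if the resulting inclusion holds under all valuations.

The basic calculus has the axioms $p\vdash p$. In each type it has cut, together with the unit, associativity, exchange, weakening and contraction rules for ";" on both sides. Its two-way display rules are

$$P;P'\vdash Q\iff P'\vdash *P;Q,\qquad P\vdash Q;Q'\iff *Q;P\vdash Q',$$
$$*Q\vdash Q'\iff *Q'\vdash Q,\qquad P\vdash *P'\iff P'\vdash *P,\qquad P\vdash Q\iff *Q\vdash *P,$$
$$\hat R_j((P_i)_{i\ne j})\vdash *P_j\iff \hat R_k((P_i)_{i\ne k})\vdash *P_k .$$

Let $d$ be $\top$, $\wedge$ or $R_j$, and let $\hat d$ be $\mathbf I$, ";" or $\hat R_j$ respectively. The introduction rules are

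$$\frac{\hat d(\bar A)\vdash Q}{d(\bar A)\vdash Q}\qquad\frac{P_1\vdash A_1\ \cdots\ P_n\vdash A_n}{\hat d(\bar P)\vdash d(\bar A)}\qquad\frac{*A\vdash Q}{\neg A\vdash Q}\qquad\frac{P\vdash *A}{P\vdash\neg A}.$$

An inequality $s\le t_1\vee\dots\vee t_m$, with $m\geq0$, is *primitive* if:

- $s$ and the $t_l$ are built from typed variables by $\top$, $\wedge$ and diamonds;
- no variable occurs twice in $s$;
- every variable of each $t_l$ occurs in $s$.

Its structural rule is

$$\frac{\hat t_1\vdash Q\quad\cdots\quad\hat t_m\vdash Q}{\hat s\vdash Q},$$

where the hat replaces connectives by their structural counterparts and variables by structure variables. For a set $\mathcal I$ of primitive inequalities, $\mathrm D(\mathcal I)$ is the basic calculus plus their rules.

The term $s$ preserves arbitrary unions in each of its variables, and the $t_l$ are monotone. So *a primitive inequality is valid in a frame if and only if it holds whenever its variables denote singletons*. In particular, its validity is a first-order condition.

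**Lemma 6.** The calculus $\mathrm D(\mathcal I)$ is proper, and it has cut elimination and the subformula property. It derives exactly the sequents valid in all frames that validate $\mathcal I$.

*Proof.* The display rules and exchange allow any substructure to be displayed. By inspection, the rules have the following properties.

- Each formula of a premise, other than a cut formula, is a subformula of a formula in the conclusion.
- Each structure variable occurs at most once in the conclusion, always has the same type and position, and admits arbitrary structures of that type and position.
- Principal formulas are displayed, and all sequents are type-uniform.

The remaining condition is the reduction of principal cuts. For $d(\bar A)$, display each $A_i$ in $\hat d(\bar A)\vdash Q$ in turn and cut with $P_i\vdash A_i$. For $\neg A$, turn the premises into $*Q\vdash A$ and $A\vdash *P$, cut on $A$, and pass from $*Q\vdash *P$ to $P\vdash Q$. So the calculus is proper. Cut elimination and the subformula property follow from [5, Theorem 4.1].

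Every rule preserves validity in a frame for $\mathcal I$, which gives soundness.

For completeness, note that the display rules, introduction rules and cut make each sequent interderivable with its reading as a sequent of formulas. Formulas modulo interderivability form one Boolean algebra in each type. By the last display rule, the diamonds $R_0,\dots,R_n$ are conjugates of one another. Hence they preserve finite joins in each argument and all induce the same relation on ultrafilters. Each inequality of $\mathcal I$ holds in this algebra: apply its rule with $Q=\bigvee_l t_l(\bar A)$.

By Jónsson and Tarski [19], a Boolean algebra with operators embeds into the powerset algebra of its ultrafilter frame, and the latter satisfies every complement-free equation true in the former. The two-type case reduces to this by taking the product of the two Boolean algebras. So the ultrafilter frame validates $\mathcal I$ and refutes every underivable sequent. ∎

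## 3. The calculus

Let $f$ range over $\Sigma$, let $c$ range over $\Sigma\cup\{\top,\neg,\wedge\}$, and let $i\in\{0,1\}$. We write $x,y$ for worlds and $a,b$ for names. We use the following relations.

| Relation | Intended meaning |
|---|---|
| $E(x,a)$ | always true |
| $\varepsilon_1(x,a)$, $\varepsilon_0(x,a)$ | $x\in a$, respectively $x\notin a$ |
| $\nu^1_f(x,\bar a)$, $\nu_f^0(x,\bar a)$ | $x\in f(\bar a)$, respectively $x\notin f(\bar a)$ |
| $O_c(b,\bar a)$ | $b=c(\bar a)$ |

Their diamonds with output in the first coordinate are written $E\alpha$, $\varepsilon_i\alpha$, $\nu_f^i(\bar\alpha)$ and $\dot c(\bar\alpha)$. Note that $\dot\top,\dot\neg,\dot\wedge$ are diamonds, distinct from the Boolean connectives of type $\mathsf N$. In particular, $\dot\neg$ is monotone.

The converse diamonds of $E,\varepsilon_1,\varepsilon_0$ are written $E^{-1},\langle\ni\rangle,\langle\not\ni\rangle$. Put $[\ni]=\neg\langle\ni\rangle\neg$, and put $\blacklozenge A=EE^{-1}A$, read "somewhere $A$".

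The calculus $\mathrm D_\Sigma$ is given by the following primitive inequalities, with variables of type $\mathsf N$. The equation (B2) stands for three inequalities and (B3) for two.

**(B1)** $\ \blacklozenge E\alpha\le E\alpha$, and $\nu_f^i(\bar\alpha)\le E\alpha_j$ for each $j$.

**(B2)** $\ E\alpha=\varepsilon_1\alpha\vee\varepsilon_0\alpha$.

**(B3)** $\ E\,\dot c(\alpha_1,\dots,\alpha_n)=E\alpha_1\wedge\dots\wedge E\alpha_n$, where the empty meet is $\top$.

**(B4)** The truth conditions
$$\varepsilon_0\dot\top\le\bot,\qquad \varepsilon_i\dot\neg\alpha\le\varepsilon_{1-i}\alpha,\qquad \varepsilon_i\dot f(\bar\alpha)\le\nu^i_f(\bar\alpha),$$
$$\varepsilon_1(\alpha\mathbin{\dot\wedge}\beta)\le\varepsilon_1\alpha\wedge\varepsilon_1\beta,\qquad \varepsilon_0(\alpha\mathbin{\dot\wedge}\beta)\le\varepsilon_0\alpha\vee\varepsilon_0\beta .$$

**(B5)** $\ \nu_f^1(\bar\alpha)\wedge\nu_f^0(\bar\beta)\le\bigvee_{j=1}^n\bigvee_{i=0}^1\blacklozenge(\varepsilon_i\alpha_j\wedge\varepsilon_{1-i}\beta_j)$.

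For a formula $\theta(p_1,\dots,p_k)$, let $\dot\theta$ result from replacing each $p_j$ by $\alpha_j$ and each connective $c$ by $\dot c$. For a Hilbert rule $\rho=\theta_1,\dots,\theta_m/\chi$ with variables $p_1,\dots,p_k$, let $r_\rho$ be the rule of the primitive inequality

$$E\alpha_1\wedge\dots\wedge E\alpha_k\ \le\ \varepsilon_1\dot\chi\ \vee\ \bigvee_{l=1}^m\blacklozenge\varepsilon_0\dot\theta_l. \tag{$I_\rho$}$$

For an axiom $\chi$ this is the one-premise rule

$$\frac{\hat\varepsilon_1\,\hat{\dot\chi}(P_1,\dots,P_k)\vdash Q}{\hat EP_1;\dots;\hat EP_k\vdash Q}.$$

Let $\mathcal I(H)$ consist of (B1)–(B5) and all $I_\rho$ with $\rho\in H$. The calculus of Theorem 1 is $\mathrm D(\mathcal I(H))$. In a cut-free derivation of $\varphi^-\vdash\psi^+$, the diamonds of $E$ and $O_c$ occur only as structural connectives.

## 4. Proof of Theorem 1

An *$H$-algebra* is a Boolean algebra with an operation for each $f\in\Sigma$ that satisfies

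$$\theta_1=\dots=\theta_m=\top\ \Rightarrow\ \chi=\top$$

for every rule in $H$. By the Lindenbaum construction, $\varphi\to\psi\in L(H)$ if and only if $v(\varphi)\le v(\psi)$ for every assignment $v$ in every $H$-algebra.

By Lemma 6, it remains to show that this holds exactly when $\varphi^-\vdash\psi^+$ is valid in all frames for $\mathcal I(H)$.

### From algebras to frames

For an $H$-algebra $\mathbb A$, define a frame $\mathbb K(\mathbb A)$ as follows. The worlds are the ultrafilters of $\mathbb A$, and the names are the elements of $\mathbb A$. The relation $E$ is total, and $O_c$ is the graph of $c$. Put

$$\varepsilon_1(x,a)\iff a\in x,\qquad \nu^1_f(x,\bar a)\iff f(\bar a)\in x,$$

and let $\varepsilon_0$ and $\nu_f^0$ be their complements. Write $\tilde a=\{x:a\in x\}$.

**Lemma 7.** The frame $\mathbb K(\mathbb A)$ validates $\mathcal I(H)$. If $v$ is an assignment in $\mathbb A$, then under the valuation $p\mapsto\widetilde{v(p)}$ both $\theta^-$ and $\theta^+$ denote $\widetilde{v(\theta)}$.

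*Proof.* We check the inequalities on singletons. (B1)–(B4) are immediate.

For (B5), if $f(\bar a)\in x$ and $f(\bar b)\notin x$, then $a_j\ne b_j$ for some $j$. Some ultrafilter then contains exactly one of $a_j,b_j$.

For $I_\rho$, the term $\dot\theta$ denotes $\{\theta(\bar a)\}$ when $\alpha_j=\{a_j\}$. Either $\chi(\bar a)=\top$, or some $\theta_l(\bar a)$ lies outside some ultrafilter. In both cases the right-hand side is $X$.

The second claim follows by induction on $\theta$. If it holds for $\theta$, then $\mathrm{nm}\,\theta$ denotes $\{a:a\le v(\theta)\le a\}=\{v(\theta)\}$. This gives the step for $f$, and the Boolean steps are clear. ∎

So if $\varphi^-\vdash\psi^+$ is valid in all frames for $\mathcal I(H)$, then $\varphi\to\psi\in L(H)$.

### From frames to algebras

Fix any frame for $\mathcal I(H)$ and a world $x_0$. The relations need not have their intended meanings. In particular, $\varepsilon_1$ and $\varepsilon_0$ may overlap. Define

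$$Y_0=\{a:E(x_0,a)\},\qquad X_0=\{x:E(x,a)\text{ for some }a\in Y_0\},$$
$$|a|_i=\{x:\varepsilon_i(x,a)\},\qquad F^i_f(\bar a)=\{x\in X_0:\nu_f^i(x,\bar a)\}.$$

Call $a\in Y_0$ *sharp* if $|a|_1\cap|a|_0=\varnothing$. In that case write $|a|=|a|_1$, and call $a$ a sharp name of this set.

**Lemma 8.**

(a) We have $x_0\in X_0$. If $x\in X_0$, then every name related to $x$ by $E$, $\varepsilon_i$ or $\nu^i_f$ lies in $Y_0$, and $x\in\blacklozenge U$ if and only if $U$ meets $X_0$. If $a\in Y_0$, then $E\{a\}=|a|_1\cup|a|_0=X_0$.

(b) The sets $|a|$, for sharp $a$, form a Boolean subalgebra $\mathbb A_0$ of $\mathcal P(X_0)$. For sharp $\bar a$ we have $F^1_f(\bar a)=X_0\setminus F^0_f(\bar a)$. The definition
$$f(|a_1|,\dots,|a_n|)=F_f^1(\bar a)$$
makes $\mathbb A_0$ an $H$-algebra.

*Proof.* (a) By (B3) for $c=\top$, the set $Y_0$ is nonempty, so $x_0\in X_0$. The first inequality of (B1) says that two worlds with a common $E$-successor have the same $E$-successors. Hence the set of $E$-successors of any $x\in X_0$ is exactly $Y_0$. This gives the claims about $E$ and $\blacklozenge$. The others follow from (B2) and the second part of (B1).

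(b) Evaluating (B3) at $x_0$ gives two facts.

- For all $a_1,\dots,a_n\in Y_0$ there is $b\in Y_0$ with $O_c(b,\bar a)$.
- If $b\in Y_0$ and $O_c(b,\bar a)$, then every $a_j$ lies in $Y_0$.

Let $\bar a,\bar a'$ be tuples of sharp names with $|a_j|=|a_j'|$ for all $j$. All the sets $|a_j|_i\cap|a_j'|_{1-i}$ are empty, so (B5) gives

$$F_f^1(\bar a)\cap F_f^0(\bar a')=\varnothing. \tag{1}$$

Now let $\bar a$ be sharp, and let $b\in Y_0$ be any name with $O_c(b,\bar a)$. According as $c$ is $\top$, $\neg$, $\wedge$ or $f$, let $U$ be

$$X_0,\qquad X_0\setminus|a_1|,\qquad |a_1|\cap|a_2|,\qquad F^1_f(\bar a).$$

By (B4), and by (1) with $\bar a'=\bar a$, we have $|b|_1\subseteq U$ and $|b|_0\subseteq X_0\setminus U$. Since $|b|_1\cup|b|_0=X_0$, both inclusions are equalities. Thus

$$b\text{ is sharp and }|b|=U. \tag{2}$$

For $c=f$, (B4) also gives $X_0\setminus U=|b|_0\subseteq F_f^0(\bar a)$. So $F^1_f(\bar a)$ and $F^0_f(\bar a)$ are complementary in $X_0$. Then (1) yields $F_f^1(\bar a)\subseteq F_f^1(\bar a')$, and equality follows by symmetry. Hence $f$ is well defined. By (2), $\mathbb A_0$ is closed under all the operations.

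It remains to check the rules of $H$. Let $a_1,\dots,a_k$ be sharp, and put $\alpha_j=\{a_j\}$ and $v(p_j)=|a_j|$. Induction on $\theta$, using (2) and the second fact above, shows that

$$\text{every }b\in\dot\theta\cap Y_0\text{ is a sharp name of }v(\theta). \tag{3}$$

Let $\rho=\theta_1,\dots,\theta_m/\chi$ be in $H$, and suppose $v(\theta_l)=X_0$ for all $l$. By (a) and (3), no set $\varepsilon_0\dot\theta_l$ meets $X_0$. Each $x\in X_0$ lies in the left-hand side of $I_\rho$, and therefore in $\varepsilon_1\dot\chi$. By (a) and (3) again, $x\in v(\chi)$. So $v(\chi)=X_0$. ∎

### Replacing the valuation

A valuation $V$ on the frame need not take values in $\mathbb A_0$. The next lemma replaces it by one that does. Write $\underline\theta$ and $\overline\theta$ for the intersections with $X_0$ of the sets denoted by $\theta^-$ and $\theta^+$ under $V$.

**Lemma 9.** Let $\Phi$ be a finite set of formulas closed under subformulas. There is an assignment $v$ in $\mathbb A_0$ such that, for all $\theta\in\Phi$,

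$$x_0\in\underline\theta\ \Longrightarrow\ x_0\in v(\theta)\ \Longrightarrow\ x_0\in\overline\theta .$$

*Proof.* We first show by induction that $\underline\theta\subseteq\overline\theta$ for every $\theta$, and that each $\theta=f(\theta_1,\dots,\theta_n)$ satisfies one of the following:

(i) $\underline\theta=\varnothing$ and $\overline\theta=X_0$;

(ii) $\underline{\theta_j}=\overline{\theta_j}\in\mathbb A_0$ for all $j$, and $\underline\theta=\overline\theta=f(\underline{\theta_1},\dots,\underline{\theta_n})$.

The atomic and Boolean cases are clear. Let $\theta=f(\theta_1,\dots,\theta_n)$. By Lemma 8(a), only names in $Y_0$ matter for $\underline\theta$ and $\overline\theta$. If $a\in Y_0$ satisfies $\mathrm{nm}\,\theta_j$, then

$$|a|_1\subseteq\underline{\theta_j}\subseteq\overline{\theta_j}\subseteq X_0\setminus|a|_0\subseteq|a|_1 .$$

So $a$ is a sharp name of $\underline{\theta_j}=\overline{\theta_j}$. If for some $j$ there is no such $a$, then (i) holds. Otherwise (ii) holds by Lemma 8(b).

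Let $\mathbb B$ be the finite *Boolean* subalgebra of $\mathbb A_0$ generated by those sets $\underline\theta$, for $\theta\in\Phi$, that belong to $\mathbb A_0$. Choose a point in each atom of $\mathbb B$, taking $x_0$ in the atom that contains it. For $U\subseteq X_0$, let $h(U)$ be the union of the atoms whose chosen point lies in $U$. Then $h:\mathcal P(X_0)\to\mathbb B$ is a Boolean homomorphism that fixes $\mathbb B$ pointwise, and

$$x_0\in h(U)\iff x_0\in U. \tag{4}$$

Put $v(p)=h(V(p)\cap X_0)$. We claim that

$$h(\underline\theta)\subseteq v(\theta)\subseteq h(\overline\theta)\qquad(\theta\in\Phi). \tag{5}$$

This holds for atoms. The Boolean steps hold because $h$ is a homomorphism and negation exchanges the two translations.

Let $\theta=f(\theta_1,\dots,\theta_n)$. In case (i), (5) is trivial. In case (ii), the sets $\underline{\theta_j}=\overline{\theta_j}$ and $\underline\theta=\overline\theta$ lie in $\mathbb B$, so $h$ fixes them. The induction hypothesis gives $v(\theta_j)=\underline{\theta_j}$. Hence $v(\theta)=\underline\theta=\overline\theta$, which proves (5).

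The lemma follows from (4) and (5). ∎

Now suppose that $\varphi^-\vdash\psi^+$ fails at a world $x_0$ of a frame for $\mathcal I(H)$. Apply Lemma 9 to the subformulas of $\varphi$ and $\psi$. It gives $x_0\in v(\varphi)\setminus v(\psi)$ in the $H$-algebra $\mathbb A_0$. So $\varphi\to\psi\notin L(H)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

A finite calculus has a recursively enumerable set of derivable sequents, which gives one direction.

Conversely, let $L$ be recursively enumerable. By Theorem 1, it suffices to find a finite $\Sigma'\supseteq\Sigma$ and a finite set $H$ of $\Sigma'$-axioms such that the $\Sigma$-formulas in $L(H)$ are exactly those in $L$. If $L$ is inconsistent, take $H=\{\bot\}$. Assume it is consistent.

We use the theorem of Kleene [20] and Craig and Vaught [21]: a recursively axiomatizable first-order theory in a finite language, with only infinite models, has a finitely axiomatized conservative extension with additional predicates.

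Apply it to the theory $\Theta$ of infinite Boolean algebras with $\Sigma$-operations that satisfy $\varphi=\top$ for all $\varphi\in L$. Skolemize the extension, and replace each additional predicate by an equation $g(\bar x)=\top$ with a new operation $g$. We obtain a universal sentence $\forall\bar x\,\delta$, in a finite language of operations, that axiomatizes a conservative extension of $\Theta$.

Let $\Sigma'$ consist of the non-Boolean operations of this language and a new unary $\Box$. Let $H$ consist of:

- the formula obtained from $\delta$ by replacing each equation $s=t$ by $\Box(s\leftrightarrow t)$;
- the S5 axioms $\Box\top$, $\ \Box(p\wedge q)\leftrightarrow(\Box p\wedge\Box q)$, $\ \Box p\to p$, $\ \Box p\to\Box\Box p$ and $\neg\Box p\to\Box\neg\Box p$;
- for every connective $c$, the axiom $\bigwedge_j\Box(p_j\leftrightarrow q_j)\to\Box(c(\bar p)\leftrightarrow c(\bar q))$.

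Call $\Box$ *two-valued* if $\Box\top=\top$ and $\Box a=\bot$ for all $a\ne\top$. A nontrivial algebra with two-valued $\Box$ is an $H$-algebra exactly when it satisfies $\forall\bar x\,\delta$.

Let $\varphi$ be a $\Sigma$-formula. Suppose $\varphi\notin L$. The Lindenbaum algebra of $L$ is infinite, so it is a model of $\Theta$ that refutes $\varphi$. By conservativity, some model of $\forall\bar x\,\delta$ refutes $\varphi$. Adding the two-valued $\Box$ shows that $\varphi\notin L(H)$.

Conversely, suppose $\varphi$ takes a value $b\neq\top$ in an $H$-algebra. Since $\Box b\le b$, some ultrafilter $u$ omits $\Box b$. Define $a\sim a'$ by $\Box(a\leftrightarrow a')\in u$. This is a congruence by the last two groups of axioms, and $b\not\sim\top$.

If $a\not\sim\top$, then $\neg\Box a\in u$, so $\Box\neg\Box a\in u$, and so $\Box a\sim\bot$. The quotient is therefore a nontrivial $H$-algebra with two-valued $\Box$. It satisfies $\Theta$ and refutes $\varphi$, so $\varphi\notin L$. ∎

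## 6. The original translations

For the signature $\{\nabla\}$ we write $\langle\nu\rangle,\langle\nu^c\rangle,\langle\in\rangle$ for the diamonds $\nu^1,\nu^0,\varepsilon_1$. We use the primitive inequality

$$\langle\nu\rangle\alpha\wedge\langle\nu^c\rangle\beta\le\langle\nu^c\rangle(\beta\wedge\langle\not\ni\rangle\langle\in\rangle\alpha). \tag{m}$$

It says that if $\nu^1(x,a)$ and $\nu^0(x,b)$, then $|a|_1$ meets $|b|_0$.

### Proof of Theorem 3

Write $L=L(H)$. In the monotonic case $H$ includes $\nabla(p\wedge q)\to\nabla p$. In the conditional case it includes $p>\top$ and $(p>(q\wedge r))\leftrightarrow((p>q)\wedge(p>r))$.

For the variables $p_1,\dots,p_k$ of $\varphi$ and $\psi$, put

$$G=\hat E(\mathrm{nm}\,p_1);\dots;\hat E(\mathrm{nm}\,p_k),$$

with $G=\mathbf I$ if $k=0$.

In $\mathbb K(\mathbb A)$, under the valuation of Lemma 7, the guard holds everywhere. Conversely, suppose it holds at a world $x_0$ of any frame for $\mathcal I(H)$. Then each $V(p_j)\cap X_0$ has a sharp name, so $v_0(p_j)=V(p_j)\cap X_0$ is an assignment in $\mathbb A_0$.

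*Monotonic logics.* Add (m) to $\mathcal I(H)$. Monotonicity of $\nabla$ makes (m) valid in $\mathbb K(\mathbb A)$. It also gives

$$\langle\nu\rangle[\ni]\tilde b=\bigcup_{a\le b}\widetilde{\nabla a}=\widetilde{\nabla b}=\bigcap_{a\ge b}\widetilde{\nabla a}=[\nu^c]\langle\not\ni\rangle\tilde b .$$

So both $\tau_1\theta$ and $\tau_2\theta$ denote $\widetilde{v(\theta)}$. Derivability of the guarded sequent therefore implies $\varphi\to\psi\in L$.

Conversely, suppose the guarded sequent fails at $x_0$. We show by induction, for $\theta$ in the variables $p_1,\dots,p_k$, that

$$\tau_1\theta\cap X_0\subseteq v_0(\theta)\subseteq\tau_2\theta .$$

Only the step for $\nabla\theta$ needs an argument. Let $b$ be a sharp name of $v_0(\theta)$, and let $x\in X_0$.

- If $x\in\tau_1(\nabla\theta)$, there is $a\in Y_0$ with $\nu^1(x,a)$ and $|a|_1\subseteq|b|$. By (m), $\nu^0(x,b)$ fails. So $x\in\nabla|b|$.
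- If $x\in\nabla|b|$ and $\nu^0(x,a)$, then by (m) the set $|a|_0$ meets $|b|\subseteq\tau_2\theta$. So $x\in\tau_2(\nabla\theta)$.

Hence $x_0\in v_0(\varphi)\setminus v_0(\psi)$, and $\varphi\to\psi\notin L$. Lemma 6 completes this case.

*Conditional logics.* As in [1], use a relation $T\subseteq X\times Y\times X$. Write $T(\alpha,A)$ for its first diamond, so that $\alpha\rhd A=\neg T(\alpha,\neg A)$. Add to $\mathcal I(H)$ the three primitive inequalities

$$T(\alpha,p)\le E\alpha\wedge\blacklozenge p,\qquad \nu^0_>(\alpha,\beta)=T(\alpha,\varepsilon_0\beta). \tag{6}$$

In $\mathbb K(\mathbb A)$, let $T(x,a,y)$ hold when $y$ contains the filter $\{b:(a>b)\in x\}$. By the ultrafilter theorem, $(a>b)\notin x$ if and only if $T(x,a,y)$ for some $y$ with $b\notin y$. So (6) is valid, and by induction $\theta^\tau$ denotes $\widetilde{v(\theta)}$. Derivability again implies $\varphi\to\psi\in L$.

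Conversely, suppose the guarded sequent fails at $x_0$. We show by induction that $\theta^\tau\cap X_0=v_0(\theta)$. For the step $\theta>\eta$, let $b$ be a sharp name of $v_0(\eta)$, and let $x\in X_0$.

By the first part of (6), $T(x,a,y)$ implies $a\in Y_0$ and $y\in X_0$. Thus $x\notin(\theta>\eta)^\tau$ if and only if $T(x,a,y)$ for some sharp name $a$ of $v_0(\theta)$ and some $y\in|b|_0$. By the second part of (6), this means that $\nu_>^0(x,a,b)$ for some such $a$. By Lemma 8(b), this is equivalent to $x\notin v_0(\theta>\eta)$.

Again $x_0\in v_0(\varphi)\setminus v_0(\psi)$, so $\varphi\to\psi\notin L$, and Lemma 6 completes the proof. ∎

### Proof of Theorem 4

Suppose $\mathcal K$ is such a class. Write $\Delta=\neg\nabla\neg$. Then $\tau_1(\Delta p)=d(p)$ for the monotone, first-order definable operation $d(U)=\neg[\nu^c]\langle\not\ni\rangle\neg U$. Put

$$\chi_n=\Delta p_0\wedge\nabla\bigwedge_{i<n}(p_i\to\Delta p_{i+1}).$$

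This formula holds at the root of the finite strict chain $-1<0<\dots<n$ when $p_i$ is true exactly at $i$. Hence $\chi_n\to\bot\notin\mathbf{GL}$, and $\tau_1\chi_n$ is satisfiable in $\mathcal K$.

By first-order compactness, some frame in $\mathcal K$ has a world $x$, a name $a$ and sets $U_0,U_1,\dots$ with

$$x\in d(U_0),\qquad\nu^1(x,a),\qquad |a|_1\cap U_i\subseteq d(U_{i+1})\ \text{ for all }i .$$

Let $q$ denote $U=\bigcup_iU_i$. By monotonicity, $x\in d(U)$ and $|a|_1\cap U\subseteq d(U)$. So $x$ satisfies $\tau_1(\Delta q\wedge\nabla(q\to\Delta q))$.

But $(\Delta q\wedge\nabla(q\to\Delta q))\to\bot$ is equivalent to Löb's axiom for $\neg q$. Its translation must therefore be valid in $\mathcal K$, a contradiction.

The last assertion follows because inductive axioms are canonical and elementary (see [9, §2.2]), so they axiomatize the logic of a first-order axiomatizable class of frames. ∎

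### Proof of Theorem 5

Here we use only the relations $\varepsilon_1,\varepsilon_0,\nu^1,\nu^0$. Up to structural negation, their diamonds are exactly the modal structural connectives of the calculus D.MT$\nabla$ of [1].

In any frame, put $F^i(a)=\{x:\nu^i(x,a)\}$. The two translations of $\nabla$ denote the operations

$$\ell(U)=\bigcup\{F^1(a):|a|_1\subseteq U\},\qquad u(U)=X\setminus\bigcup\{F^0(b):|b|_0\cap U=\varnothing\}.$$

Suppose $g$ is a monotone operation on $\mathcal P(X)$ with $\ell\le g\le u$. By induction, the value of $\theta$ in $(\mathcal P(X),g)$ lies between $\tau_1\theta$ and $\tau_2\theta$. By Lemma 6, completeness follows if every frame for our inequalities carries such a $g$ that validates the axiom.

For 4′, 4 and 5, take (m), which gives $\ell\le u$, together with one further inequality.

**Axiom 4′.** Take
$$\langle\nu\rangle\alpha\wedge\langle\nu^c\rangle\beta\le\langle\nu^c\rangle(\beta\wedge\langle\not\ni\rangle\langle\nu\rangle\alpha).$$
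It says that if $F^1(a)$ meets $F^0(b)$, then $F^1(a)$ meets $|b|_0$. Put
$$g(U)=\bigcup\{F^1(a):|a|_1\subseteq U\text{ or }F^1(a)\subseteq U\}.$$
Clearly $\ell\le g$, and the two inequalities give $g\le u$. Each set $F^1(a)$ in the union is contained in $g(U)$, and hence in $g(g(U))$. So $g\le g\circ g$.

**Axiom 4.** Take
$$\langle\nu\rangle\alpha\wedge\langle\nu^c\rangle\beta\le\langle\nu\rangle(\alpha\wedge\langle\ni\rangle\langle\nu^c\rangle\beta).$$
It says that if $F^1(a)$ meets $F^0(b)$, then $|a|_1$ meets $F^0(b)$. Put
$$g(U)=X\setminus\bigcup\{F^0(b):|b|_0\cap U=\varnothing\text{ or }F^0(b)\cap U=\varnothing\}.$$
Clearly $g\le u$, and the two inequalities give $\ell\le g$. Each set $F^0(b)$ in the union is disjoint from $g(U)$, and hence from $g(g(U))$. So $g\circ g\le g$.

**Axiom 5.** Take
$$\langle\nu^c\rangle\alpha\wedge\langle\nu^c\rangle\beta\le\langle\nu^c\rangle(\beta\wedge\langle\not\ni\rangle\langle\nu^c\rangle\alpha).$$
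It says that $F^0(a)\subseteq u(F^0(a))$. The set $X\setminus u(U)$ is a union of sets $F^0(a)$, so it is contained in $u(X\setminus u(U))$. Thus $g=u$ validates 5.

For conservativity, read these three inequalities in $\mathbb K(\mathbb A)$. They say, respectively,

$$\nabla a\le b\Rightarrow\nabla a\le\nabla b,\qquad a\le\nabla b\Rightarrow\nabla a\le\nabla b,\qquad\neg\nabla a\le b\Rightarrow\neg\nabla a\le\nabla b .$$

Each follows from monotonicity and the corresponding axiom. As in the proof of Theorem 3, (m) holds in $\mathbb K(\mathbb A)$, and both $\tau_1\theta$ and $\tau_2\theta$ denote $\widetilde{v(\theta)}$. So derivability implies membership in the logic.

**Axiom B.** Write $\Diamond=\langle\nu^c\rangle\langle\not\ni\rangle$, and let $R\subseteq X\times X$ be the composite relation that defines $\Diamond$. Take

$$\langle\nu^c\rangle\beta\le\langle\nu^c\rangle(\beta\wedge\langle\not\ni\rangle\top),$$
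$$\langle\nu\rangle\alpha\wedge\Diamond p\le\Diamond(p\wedge\langle\in\rangle\alpha),\qquad p\wedge\Diamond q\le\Diamond(q\wedge\Diamond p).$$

Put $g(U)=\{x:R[x]\subseteq U\}$.

- The first inequality says that $\nu^0(x,b)$ implies $|b|_0\ne\varnothing$. Since then $|b|_0\subseteq R[x]$, we get $g\le u$.
- The second says that $\nu^1(x,a)$ implies $R[x]\subseteq|a|_1$. So $\ell\le g$.
- The third says that $R$ is symmetric. So $g$ validates B.

For conservativity, note that B and its dual $\Delta\nabla p\to p$ make $\Delta$ left adjoint to $\nabla$. So $\nabla$ preserves finite meets, and **M**+B is the normal logic **KB**. This logic is complete for symmetric Kripke frames [14].

Given a symmetric Kripke frame $(W,R)$, put $X=Y=W$. Let $\nu^1$ and $\varepsilon_0$ be the identity relation, and let $\nu^0=\varepsilon_1=R$. The three inequalities hold, and both $\ell$ and $u$ are the box of $R$. So the translation of every non-theorem is refuted in a frame for the calculus. ∎
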